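\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\Large\bf Coassociative boost generator and dressing factor\\[1mm]
in $AdS_3$ integrable superstrings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
In this paper we construct a boost operator for the $AdS_3$ scattering theory whose coproduct is both coassociative and an exact symmetry of the $R$-matrix. One formula covers any number of particles, arbitrary masses and mixed flux, and it is regular at coincident momenta. It also covers the trigonometric deformation of the massless sector, including the braiding for which no invariant boost was known. We prove that the existing massive coproduct cannot be made coassociative. Once the new coproduct is normal ordered, boost invariance becomes a differential equation for the scalar factor of the $R$-matrix. Its solution is the Barnes $G$-function (odd) part of the dressing factor, which we thus obtain without imposing crossing. The even part is not determined by our method.
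\end{abstract}

\tableofcontents

\section{Introduction}

The spectral problem of the AdS/CFT correspondence is governed by a factorised worldsheet scattering theory, whose symmetries form an unusual Hopf superalgebra \cite{Review}. For strings on $AdS_3\times S^3\times T^4$ and $AdS_3\times S^3\times S^3\times S^1$ \cite{BSZ}, the building block is the $R$-matrix of the centrally extended $\alg{su}(1|1)^2$ algebra \cite{BOS}, which admits mixed-flux \cite{LOSS} and trigonometric \cite{Hoare} deformations. Supersymmetry does not fix its scalar factor. This has been found by solving crossing equations \cite{BOSST,BomST,FS,ORS,FPS1,FPS2}.

Although the dispersion relation is not relativistic, a deformed boost generator can be defined \cite{GH,Young}. Two-particle coproducts which make it a symmetry were given in \cite{BT} for $AdS_5$ and in \cite{BST} for massive $AdS_3$ particles with pure Ramond-Ramond flux. They have poles at coincident momenta, and the dressing phase enters them as an input. It was suggested in \cite{BT} that a representation-independent form of the coproduct could instead determine the phase. At the classical level, the $AdS_5$ boost has since been identified with the derivation of an affine Lie bialgebra, which constrains the phase of the classical $r$-matrix \cite{BI,BIM}. The quantisation of that bialgebra remains open.

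In the massless sector, the boost of \cite{ST} led to differential equations for the $R$-matrix \cite{FT1} and to its difference form \cite{FT2}. Nieto Garc\'ia, Torrielli and Wyss \cite{NTW} then considered general braidings of the supercharges, with and without a $q$-deformation. By solving an ansatz on two massless particles, they found boost coproducts which are symmetries of the $R$-matrix in all the cases they studied but one. They left open that case, the extension to massive particles, the choice of a coproduct for $\sin p$, and the origin of some evolution equations for the $R$-matrix. Their later work \cite{NTW2} classifies algebras with two boosts and builds coproducts from outer automorphisms. To our knowledge, no exact boost coproduct has been shown to be both coassociative and a symmetry, except where the $R$-matrix is of difference form.

Here we give such a coproduct, equation (\ref{main}), valid on arbitrary tensor products of short representations. We use it to address the four questions of \cite{NTW} just listed, and to realise the suggestion of \cite{BT} for the odd part of the dressing factor. Our ingredients are the free-fermion nature of the $R$-matrix \cite{FF}, the biorthogonal rational functions of Takenaka and Malmquist \cite{TM}, and Kato's projected derivative \cite{Kato}, better known as the Berry connection.

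The plan of the paper is the following. In section~\ref{sec:alg} we review the modified Poincar\'e algebra, exhibit an obstruction to coassociativity, and collect the supercharges into currents. In section~\ref{sec:boost} we construct the boost. In section~\ref{sec:massless} we specialise it to the families of \cite{NTW}. In section~\ref{sec:dress} we derive the odd dressing factor, and in section~\ref{sec:concl} we conclude. Appendix~\ref{app} classifies the two-particle coproducts for arbitrary braiding.

\section{Modified Poincar\'e algebra and currents in AdS$_3$/CFT$_2$}\label{sec:alg}

A short representation contains a boson $|\phi\rangle$ and a fermion $|\psi\rangle=c^\dagger|\phi\rangle$, where $\{c,c^\dagger\}=1$ and $c|\phi\rangle=0$. For momentum $0<p<2\pi$, its energy and Zhukovsky variables are
\begin{equation}\label{kin}
E=\sqrt{M^2+4h^2\sin^2\tfrac p2}\ ,\qquad M=m+\frac{k\,p}{2\pi}\ ,\qquad
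x^\pm=e^{\pm ip/2}\,\frac{E+M}{2h\sin\frac p2}\ ,
\end{equation}
where $h>0$ and $k\geq0$ measure the two fluxes. Left particles have $m>0$. Right particles have $m<0$, up to a reversal of the grading of their two states.

More generally, we treat $x^\pm$ as free labels subject only to $\mathrm{Im}\,x^+>0>\mathrm{Im}\,x^-$. Tensor products are graded, so $N$ particles carry canonical fermionic oscillators $c_j,c_j^\dagger$. All operators act on wave functions of the labels.

\subsection{An obstruction to coassociativity}\label{sec:nogo}

On one particle the boost is $\alg J=iE\,\partial_p$. For $k=0$ it satisfies
\begin{equation}\label{poinc}
[\alg J,p]=iE\ ,\qquad [\alg J,E]=ih^2\sin p\ .
\end{equation}
In \cite{BT,BST} these relations are imposed on tensor products, with $p$ and $E$ primitive and $\Delta\sin p=\sin\Delta p$. The coproduct there has the form
\begin{equation}\label{oldform}
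\Delta\alg J=A\,(\alg J\otimes1)+B\,(1\otimes\alg J)+\text{tail}\ ,
\end{equation}
where $A,B$ are scalar functions and the tail contains no derivatives. We claim that \emph{no coproduct of the form (\ref{oldform}) which preserves (\ref{poinc}) is coassociative}, however $A$, $B$ and the tail are extended to composite representations.

For two blocks of particles with total charges $(p',E')$ and $(p'',E'')$, the relations (\ref{poinc}) require
\begin{equation}\label{AB}
AE'+BE''=E'+E''\ ,\qquad A\sin p'+B\sin p''=\sin(p'+p'')\ .
\end{equation}
Take three particles of equal mass $m\geq 0$ at $(p_1,p_2,p_3)=(\frac\pi2,\pi,\frac\pi2)$, and set $b=1+2E_1/E_2$. The solution of (\ref{AB}) is $(A,B)=(-1,b)$ for the blocks $1|2$, it is $(b,-1)$ for $2|3$, and it is $(1,1)$ for both $12|3$ and $1|23$. Up to terms without derivatives,
\begin{equation}
(\Delta\otimes1)\Delta\alg J=-\alg J_1+b\,\alg J_2+\alg J_3\ ,\qquad
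(1\otimes\Delta)\Delta\alg J=\alg J_1+b\,\alg J_2-\alg J_3\ .
\end{equation}
All four linear systems are non-degenerate, so the mismatch persists on an open set of momenta. Conjugation by a matrix-valued coassociator cannot remove it, because it does not change the derivative terms.

We will therefore regard $[\alg J,E]$ as a new primitive charge, equal to $ih^2\sum_j\sin p_j$ when $k=0$. This calls for higher supercharges as well.

\subsection{The currents}

Let $\eta^2=i(x^--x^+)$. Let $\kappa$ be an arbitrary smooth non-vanishing function of the one-particle labels, which encodes the braiding. On one particle we define
\begin{equation}
\Theta(y)=\kappa\,\frac{y-x^-}{y-x^+}\ ,\qquad
\ee(y)=\frac{\kappa^{1/2}\eta}{y-x^+}\,c^\dagger\ ,\qquad
\ff(y)=\frac{\kappa^{-1/2}\eta}{y-x^-}\,c\ .
\end{equation}
The only non-zero bracket is\footnote{These currents are close relatives of the $\alg{gl}(1|1)$ Yangian currents. For the r\^ole of Yangians in $AdS_3$, see \cite{Reg,Twists}.}
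\begin{equation}\label{K}
\{\ee(y),\ff(z)\}=K(y,z)\equiv\frac{i}{y-z}\left(\frac{\Theta(y)}{\Theta(z)}-1\right),\qquad K(y,y)=i\,\partial_y\log\Theta\ .
\end{equation}
It is preserved by the coassociative coproduct
\begin{equation}\label{cop}
\Delta\Theta=\Theta\otimes\Theta\ ,\qquad
\Delta\ee=\ee\otimes1+\Theta\otimes\ee\ ,\qquad
\Delta\ff=\ff\otimes1+\Theta^{-1}\otimes\ff\ .
\end{equation}

Supercharges are values of the currents at fixed points. We set $\alg Q_y=\Theta(y)^{-1/2}\ee(y)$ and $\alg S_z=\Theta(z)^{1/2}\ff(z)$, taking the leading coefficient when the point is $\infty$. Then
\begin{equation}\label{QS}
\Delta\alg Q_y=\alg Q_y\otimes\Theta(y)^{-\frac12}+\Theta(y)^{\frac12}\otimes\alg Q_y\ ,\qquad
\Delta\alg S_z=\alg S_z\otimes\Theta(z)^{\frac12}+\Theta(z)^{-\frac12}\otimes\alg S_z\ .
\end{equation}
For the kinematics (\ref{kin}) and $\kappa=e^{ip/2}$ we have $\Theta(\infty)=\Theta(0)^{-1}=e^{ip/2}$. Up to constants, $\alg Q_\infty,\alg S_\infty,\alg S_0,\alg Q_0$ are then the supercharges $\alg Q_L,\alg S_L,\alg Q_R,\alg S_R$ of the string, in the frame used in \cite{BST}.

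On $N$ particles, (\ref{cop}) gives $\Theta=\prod_j\Theta_j$, $\ee=\sum_ju_jc_j^\dagger$ and $\ff=\sum_jv_jc_j$, with
\begin{equation}
u_j=\frac{\kappa_j^{1/2}\eta_j}{y-x_j^+}\prod_{l<j}\Theta_l\ ,\qquad
v_j=\frac{\kappa_j^{-1/2}\eta_j}{y-x_j^-}\prod_{l<j}\Theta_l^{-1}\ .
\end{equation}
These are the Takenaka-Malmquist functions. For a rational function $g=O(y^{-2})$ without real poles we write
\begin{equation}
\av{g}=\int_{-\infty}^{\infty}\frac{dy}{2\pi}\,g(y)
=i\sum_{\mathrm{Im}\,y>0}\Res g=-i\sum_{\mathrm{Im}\,y<0}\Res g\ .
\end{equation}
The integration variable is always called $y$. The average vanishes if all the poles lie on one side of the real axis. We will use this together with the following observation:
\begin{equation}\label{poles}
\ee,\ \Theta\ff\ \text{ have poles only at the }x_j^+\ ,\qquad
\ff,\ \Theta^{-1}\ee\ \text{ have poles only at the }x_j^-\ .
\end{equation}
Similarly, $u_jv_l$ has only upper poles if $j>l$ and only lower poles if $j<l$. A single residue gives $\av{u_jv_j}=1$. Hence
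\begin{equation}\label{dual}
\av{u_jv_l}=\delta_{jl}\ ,\qquad c_j^\dagger=\av{v_j\,\ee}\ ,\qquad c_j=\av{u_j\,\ff}\ .
\end{equation}
In particular, a matrix which commutes with both currents is a scalar.

\subsection{The $R$-matrix}

The $u_j$ form a basis of the space of functions $P(y)/\prod_l(y-x_l^+)$, where $P$ is a polynomial of degree less than $N$. The $v_j$ form the dual basis of the analogous space with poles $x_l^-$. Neither space depends on the order of the particles.

Let a superscript $\sigma$ indicate that the coproduct is iterated in a different order, with each particle keeping its labels and oscillators. The map $c_j^\dagger\mapsto\av{v_j\ee^\sigma}$, $c_j\mapsto\av{u_j\ff^\sigma}$ is a change of dual bases, so it is canonical. Therefore there is a unique operator $R_\sigma$ such that
\begin{equation}\label{Rdef}
R_\sigma\,\ee=\ee^\sigma R_\sigma\ ,\qquad R_\sigma\,\ff=\ff^\sigma R_\sigma\ ,\qquad
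R_\sigma|\phi\cdots\phi\rangle=|\phi\cdots\phi\rangle\ .
\end{equation}
For two particles the residues give
\begin{align}
R|\psi\phi\rangle&=\kappa_2\frac{x_1^--x_2^-}{x_1^--x_2^+}|\psi\phi\rangle+\rho\,|\phi\psi\rangle\ , &
R|\psi\psi\rangle&=\frac{\kappa_2}{\kappa_1}\frac{x_1^+-x_2^-}{x_1^--x_2^+}|\psi\psi\rangle\ ,\notag\\
R|\phi\psi\rangle&=\frac1{\kappa_1}\frac{x_1^+-x_2^+}{x_1^--x_2^+}|\phi\psi\rangle+\rho\,|\psi\phi\rangle\ , &
\rho&=-i\,\frac{\kappa_2^{1/2}}{\kappa_1^{1/2}}\,\frac{\eta_1\eta_2}{x_1^--x_2^+}\ .\label{R}
\end{align}
For $\kappa=e^{ip/2}$ this is the $AdS_3$ $R$-matrix, see equation (2.13) of \cite{BST}. Any product of two-particle $R$-matrices which reaches the order $\sigma$ by adjacent exchanges satisfies (\ref{Rdef}), and hence equals $R_\sigma$. This contains the Yang-Baxter equation and braiding unitarity.

\section{Boost generator for general mass and braiding}\label{sec:boost}

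We call a vector field $X=\sum_jX_j$ \emph{additive} if each $X_j$ involves only the labels of particle $j$. We introduce $\lambda(y)=X\log\Theta(y)$, which is then primitive, and the density $\nn(y)=\ee(y)\ff(y)$. On any number of particles we define
\begin{equation}\label{D}
\DD_X=X+T_X\ ,\qquad T_X=-\av{\left(X\ee-\tfrac12\lambda\,\ee\right)\ff}\ ,
\end{equation}
where $X\ee=\sum_j(Xu_j)c_j^\dagger$. The boost is
\begin{equation}\label{J}
\alg J=i\,\DD_X\qquad\text{with}\qquad X=\sum_jE_j\,\partial_{p_j}\ .
\end{equation}
It satisfies $[\alg J,p]=iE$ for the total momentum and energy, and it preserves every mass $m_j$.

Our main result is that, for every additive $X$, every braiding $\kappa$ and every $N$, the operator (\ref{D}) has the following properties.
\begin{enumerate}
\item On one particle, $\DD_X=X$.
\item Its commutation relations do not depend on the representation. They are $[\DD_X,g]=Xg$ for scalar functions $g$, in particular $[\DD_X,\Theta]=\lambda\Theta$, and
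\begin{equation}\label{rel}
\begin{aligned}
{}[\DD_X,\ee(z)]&=\av{\left(XK(z,y)+\tfrac12\lambda(y)K(z,y)\right)\ee(y)}\ ,\\
[\DD_X,\ff(z)]&=\av{\left(XK(y,z)-\tfrac12\lambda(y)K(y,z)\right)\ff(y)}\ .
\end{aligned}
\end{equation}
By (\ref{K}), the kernels are functions of $\Theta$ and $\lambda$ alone.
\item For any splitting of the particles into two consecutive blocks, it is given by
\begin{equation}\label{main}
\boxed{\begin{aligned}
\Delta\DD_X={}&\DD_X\otimes1+1\otimes\DD_X+\tfrac12\av{\nn\otimes\lambda-\lambda\otimes\nn}\\
&+\tfrac12\av{(1\otimes\lambda-\lambda\otimes1)\left(\Theta^{-1}\ee\otimes\ff-\Theta\ff\otimes\ee\right)}\ .
\end{aligned}}
\end{equation}
This coproduct preserves (\ref{rel}) and is coassociative.
\item It is a symmetry of the $N$-particle $R$-matrix, $R_\sigma\DD_X=\DD_X^\sigma R_\sigma$. In particular, $\Delta^{op}\alg J\,R=R\,\Delta\alg J$.
\item The tail $T_X$ is smooth, including at coincident momenta. It is anti-Hermitian when $x^-=\overline{x^+}$, $|\kappa|=1$ and $X$ is real.
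\end{enumerate}
We prove these in turn.

\subsection{Algebra, coproduct and invariance}

On one particle $u^2/\Theta=uv$, so $(Xu-\frac12\lambda u)v=\frac12X(uv)$. Its average is $\frac12X\av{uv}=0$. This proves the first property.

For the second, the identity $[ab,c]=a\{b,c\}-\{a,c\}b$ gives
\begin{align}
[\DD_X,\ee(z)]&=X\ee(z)-\av{K(z,y)\left(X\ee(y)-\tfrac12\lambda(y)\ee(y)\right)}\ ,\label{c1}\\
[\DD_X,\ff(z)]&=X\ff(z)+\av{\left(\{X\ee(y),\ff(z)\}-\tfrac12\lambda(y)K(y,z)\right)\ff(y)}\ .\label{c2}
\end{align}
Since $K(z,y)=\sum_ju_j(z)v_j(y)$, equation (\ref{dual}) implies $\ee(z)=\av{K(z,y)\ee(y)}$. Differentiating this identity and substituting in (\ref{c1}) yields the first line of (\ref{rel}). In (\ref{c2}) we write
\begin{equation}
\{X\ee(y),\ff(z)\}=XK(y,z)-\{\ee(y),X\ff(z)\}\ .
\end{equation}
Equation (\ref{dual}) also gives $\av{\{\ee(y),\chi\}\ff(y)}=\chi$ for any $\chi$ linear in the $c_j$. With $\chi=X\ff(z)$, this cancels the first term of (\ref{c2}) and leaves the second line of (\ref{rel}).

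For the third property, let the subscripts $1,2$ refer to the two blocks, so that $\ee=\ee_1+\Theta_1\ee_2$ and $\ff=\ff_1+\Theta_1^{-1}\ff_2$. With $t=\Theta_1^{-1}\ee_1\ff_2+\Theta_1\ee_2\ff_1$, we find
\begin{align}
\nn&=\nn_1+\nn_2+t\ ,\\
(X\ee)\ff&=(X\ee_1)\ff_1+(X\ee_2)\ff_2+\lambda_1(\nn_2+t)+X(\Theta_1^{-1}\ee_1)\,\ff_2+(X\ee_2)\,\Theta_1\ff_1\ .\label{split}
\end{align}
Differentiation does not move poles. By (\ref{poles}), each of the last two terms in (\ref{split}) has poles on one side only, and averages to zero. Therefore
\begin{align}
T_X-T_{X,1}-T_{X,2}&=\av{-\lambda_1(\nn_2+t)+\tfrac12\lambda_1(\nn_2+t)+\tfrac12\lambda_2(\nn_1+t)}\notag\\
&=\tfrac12\av{\nn_1\lambda_2-\lambda_1\nn_2+(\lambda_2-\lambda_1)\,t}\ ,
\end{align}
which is (\ref{main}). The coproduct preserves (\ref{rel}) because those relations hold for every $N$.

Now consider three blocks. Applying $\Delta\otimes1$ to (\ref{main}) replaces each generator in the first factor by its value on the union of blocks 1 and 2. By (\ref{main}) for the splitting $12|3$, the result is the operator (\ref{D}) on all three blocks. The splitting $1|23$ shows that $(1\otimes\Delta)\Delta\DD_X$ is the same operator. This proves coassociativity.

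For the fourth property, consider $Z=R_\sigma\DD_XR_\sigma^{-1}-\DD_X^\sigma$. The derivatives cancel, so $Z$ is a matrix. The kernels in (\ref{rel}) are scalars which do not depend on the order of the particles. Hence, by (\ref{Rdef}), the two terms of $Z$ have the same commutators with $\ee^\sigma$ and $\ff^\sigma$, and $Z$ is a scalar. Both terms annihilate the constant wave function $|\phi\cdots\phi\rangle$, so $Z=0$.

Finally, $T_X=-\sum_{j,l}A_{jl}\,c_j^\dagger c_l$ with $A_{jl}=\av{(Xu_j-\frac12\lambda u_j)v_l}$. These integrals are smooth because no pole reaches the real axis. Under the stated reality conditions, $v_j=\overline{u_j}$ and $\overline\lambda=-\lambda$ for real $y$. Then $A_{jl}+\overline{A_{lj}}=X\av{u_jv_l}=0$, which is the fifth property.

Additivity was used only for the third property. The other four hold for any vector field $X$.

\subsection{Two particles and the evolution equation}

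On two particles, the averages in (\ref{main}) are elementary residues. Denoting the action of $X$ by a dot,
\begin{equation}\label{T2}
T_X=a_{12}\,c_1^\dagger c_1-a_{21}\,c_2^\dagger c_2+b^+c_1^\dagger c_2+b^-c_2^\dagger c_1\ ,
\end{equation}
with coefficients
\begin{align}
a_{jl}&=\frac12\left(\frac{\dot\kappa_l}{\kappa_l}+\frac{\dot x_l^+}{x_j^--x_l^+}-\frac{\dot x_l^-}{x_j^+-x_l^-}\right),\notag\\
b^\pm&=\frac i2\,(\kappa_1\kappa_2)^{\mp1/2}\,\eta_1\eta_2\sum_{j=1,2}\frac{(-1)^j\,\dot x_j^\pm}{(x_j^\pm-x_1^\mp)(x_j^\pm-x_2^\mp)}\ .
\end{align}
The fourth property is equivalent to
\begin{equation}\label{evol}
XR_\sigma=R_\sigma T_X-T_X^\sigma R_\sigma\ .
\end{equation}
Evolution equations of this type were observed in \cite{FT1,NTW} for particular undeformed massless braidings. Equation (\ref{evol}) holds in general and in every direction, including $X=\partial_{p_1}-\partial_{p_2}$. The reason is that $X\mapsto\DD_X$ is a connection which does not depend on the order of the particles, and $R_\sigma$ is the gauge transformation between two of its frames.

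As a check, take $m=k=0$ and $\kappa=e^{ip/2}$. Let $\theta=\theta_1-\theta_2$ with $\theta_j=\log\cot\frac{p_j}4$. Then $a_{jl}=0$, and on the states $|\psi\phi\rangle,|\phi\psi\rangle$ we have
\begin{equation}
R=\begin{pmatrix}-\tanh\frac\theta2&\sech\frac\theta2\\ \sech\frac\theta2&\tanh\frac\theta2\end{pmatrix},\qquad
T_X=T_X^{op}=\frac{\dot\theta}4\,\sech\frac\theta2\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
which satisfy (\ref{evol}). For the boost (\ref{J}), $\dot\theta=0$, and we recover the difference form of \cite{FT2}.

\section{Massless families and $\eta$-deformation}\label{sec:massless}

The $R$-matrices of \cite{NTW} which solve the Yang-Baxter equation are all special cases of (\ref{R}). To see this, set $x^\pm=W^{\pm1}$ and $\kappa=W$ for a function $W(p)$, so that\footnote{The averages are sums of residues, so our identities continue analytically when $W$ leaves the upper half-plane.}
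\begin{equation}
\Theta(y)=\frac{yW-1}{y-W}\ ,\qquad \Theta(1/y)=\Theta(y)^{-1}\ ,\qquad R|\psi\psi\rangle=-|\psi\psi\rangle\ .
\end{equation}
Let $U=e^{ip/2}$ and $V=q^{E/2}$. The $q$-deformed massless dispersion relation is $V-V^{-1}=\mu\,(U-U^{-1})$ with $\mu$ constant. For $W=UV$, it is equivalent to $\Theta(-\mu)=V/U$. Taking $\alg Q\propto\alg Q_y$ and $\alg S\propto\alg S_z$, and writing $\HH=\{\alg Q,\alg S\}$, we obtain the following list.
\begin{center}
\begin{tabular}{lcccc}
\toprule
family in \cite{NTW} & $W$ & $(y,z)$ & $(\Theta(y),\Theta(z))$ & $\HH\propto$\\
\midrule
braided & $U$ & $(0,\infty)$ & $(U^{-1},U)$ & $\sin\frac p2$\\
 & $U^2$ & $(-1,\infty)$ & $(1,U^2)$ & $\sin\frac p2$\\
 & $U^2$ & $(0,-1)$ & $(U^{-2},1)$ & $\sin\frac p2$\\
\midrule
unbraided & $U$ & $(\infty,\infty)$ & $(U,U)$ & $E$\\
 & $U$ & $(0,0)$ & $(U^{-1},U^{-1})$ & $E$\\
 & $\frac{1+i\sin(p/2)}{1-i\sin(p/2)}$ & $(-1,-1)$ & $(1,1)$ & $E$\\
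\midrule
$q$-deformed, unbraided & $UV$ & $(-\mu,0)$ & $(V/U,(UV)^{-1})$ & $V-V^{-1}$\\
$q$-deformed, braided & $UV$ & $(-1/\mu,0)$ & $(U/V,(UV)^{-1})$ & $\sin\frac p2$\\
\bottomrule
\end{tabular}
\end{center}
With these values, (\ref{QS}) reproduces the coproducts of \cite{NTW}, up to parity and rescalings of the generators. A momentum-dependent rescaling of $|\psi\rangle$ brings the one-particle representation to the form $\alg Q=\sqrt\HH\,c^\dagger$, $\alg S=\sqrt\HH\,c$ used there. The $R$-matrices then agree, because an intertwiner is fixed by its action on $|\phi\phi\rangle$ and $|\psi\psi\rangle$ (see appendix~\ref{app}).

In \cite{NTW} the boost is required to rescale $\alg Q$ and $\alg S$, whereas (\ref{rel}) mixes them with higher charges. This can be corrected inside our algebra wherever $\HH\neq0$. Let $\alg Q'=[\DD_X,\alg Q]$ and $\alg S'=[\DD_X,\alg S]$, which are linear in the $c_j^\dagger$ and the $c_j$ respectively. The scalars $\alpha=\{\alg Q',\alg S\}$ and $\beta=\{\alg Q,\alg S'\}$ add up to $X\HH$. We define
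\begin{equation}\label{Dhat}
\widehat\DD_X=\DD_X+\frac{\alg Q\alg S'-\alg Q'\alg S}{\HH}+\frac{\alpha-\beta}{2\HH^2}\,\alg Q\alg S\ .
\end{equation}
Its commutators are
\begin{align}
[\widehat\DD_X,\alg Q]&=\alg Q'+\frac\beta\HH\alg Q-\alg Q'+\frac{\alpha-\beta}{2\HH}\alg Q=\frac{X\HH}{2\HH}\,\alg Q\ ,\notag\\
[\widehat\DD_X,\alg S]&=\alg S'-\alg S'+\frac\alpha\HH\alg S-\frac{\alpha-\beta}{2\HH}\alg S=\frac{X\HH}{2\HH}\,\alg S\ .
\end{align}
Since (\ref{Dhat}) is the same expression in the generators for every $N$, it inherits from them a coassociative coproduct and invariance under $R_\sigma$. On one particle, in the rescaled basis, $\widehat\DD_X-X$ commutes with $\alg Q,\alg S$ and annihilates $|\phi\rangle$, so it vanishes.

Let the one-particle boost be $w(p)\,\partial_p$. For the unbraided families we take $\alg J=\widehat\DD_X$ with $X=\sum_jw(p_j)\partial_{p_j}$. This makes $[\alg J,p]$ and $[\alg J,E]$ primitive.

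For the braided families, $\HH$ is a function of the total momentum $p$, and we can do better. We take
\begin{equation}\label{Jbraided}
\alg J=\frac{w(p)}{p}\,\widehat\DD_X\qquad\text{with}\qquad X=\sum_jp_j\,\partial_{p_j}\ .
\end{equation}
Since $Xp=p$, on any number of particles we have
\begin{equation}
[\alg J,p]=w(p)\ ,\qquad[\alg J,\alg Q]=\frac{w(p)}4\cot\frac p2\ \alg Q\ ,\qquad[\alg J,\alg S]=\frac{w(p)}4\cot\frac p2\ \alg S\ .
\end{equation}
These are the modified Poincar\'e relations of \cite{NTW}, with $w=ih\sin\frac p2$ in the undeformed case. Thus \emph{the boost (\ref{Jbraided}) obeys the original relations, has a coassociative coproduct in the current algebra, and is a symmetry of the $R$-matrix}.

This includes the last row of the table, for which no invariant boost was found in \cite{NTW}. In that paper $q^{E/2}$ is treated as a function of the total momentum, which leads to a quasi-Hopf algebra. For us it is an independent group-like element. The two conventions give the same supercharges and $R$-matrix on two particles, so non-coassociativity was not an obstacle to the existence of the boost.

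\section{Normal ordering and the dressing factor}\label{sec:dress}

So far we have normalised $R|\phi\phi\rangle=|\phi\phi\rangle$. This matches the ordering $\nn=\ee\ff$, which is the only product of fermionic currents within one tensor factor of (\ref{main}). There is a physical reason to order it differently. For right particles the r\^oles of $c$ and $c^\dagger$ are exchanged, and at $k=0$ these particles fill the region $|x^\pm|<1$. This suggests a Dirac sea on $-1<y<1$, where $\ee\ff$ is replaced by $-\ff\ee$.\footnote{A related semiclassical idea is the derivation of the one-loop $AdS_5$ phase from a sum over zero-point fluctuations \cite{GV}. Integral representations of the odd $AdS_3$ phases, found by solving crossing, appear in \cite{BOSST,ORS}.}

We allow for a more general prescription. Let $I\subset\mathbb R$ be a union of $n\geq1$ bounded intervals with disjoint closures. Write $\Theta(y)=\nu\,e^{\ell(y)}$, where $\nu$ is any smooth non-vanishing function of the one-particle labels. We extend $\nu$ multiplicatively and $\ell$ additively to several particles, so that $\lambda=X\log\nu+X\ell$.

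In (\ref{main}), $X\log\nu$ multiplies the fermion number $\av\nn=\sum_jc_j^\dagger c_j$, which we leave alone. Where $\nn$ multiplies $X\ell$, we replace it for $y\in I$ by $-\ff\ee=\nn-i\ell'$, with $\ell'=\partial_y\ell$. This adds to the coproduct the scalar
\begin{equation}\label{tau}
\tau_{12}=\frac1{4\pi i}\int_Idy\,\left(\ell_1'\,X\ell_2-\ell_2'\,X\ell_1\right)=-\tau_{21}\ .
\end{equation}
The relations (\ref{rel}) are unaffected. The coproduct remains coassociative, because $\tau$ is additive in each tensor factor.

By (\ref{evol}), the normal-ordered generator is a symmetry of $\Sigma R$, with $\Sigma$ a scalar function, if and only if
\begin{equation}\label{omega}
X\log\Sigma=2\tau_{12}=\omega(X)\ ,\qquad
\omega=\frac1{2\pi i}\int_Idy\,\left(\ell_1'\,\mathrm d\ell_2-\ell_2'\,\mathrm d\ell_1\right).
\end{equation}
Here $\mathrm d$ is the exterior derivative in the labels $x_1^\pm,x_2^\pm$.

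\subsection{Consistency and solution}

We first ask for invariance under all additive $X$, that is, $\mathrm d\log\Sigma=\omega$. We will show that \emph{this equation has a solution if and only if $I$ is a single interval $(y_-,y_+)$ and $\ell(y_-)+\ell(y_+)$ is constant. The solution is then, up to a constant factor,}
\begin{equation}\label{Sigma}
\Sigma=\frac{\RR(\gamma^{++})\,\RR(\gamma^{--})}{\RR(\gamma^{+-})\,\RR(\gamma^{-+})}\ ,\qquad
\RR(\gamma)=\frac{G(1-\frac{\gamma}{2\pi i})}{G(1+\frac{\gamma}{2\pi i})}\ ,
\end{equation}
where $G$ is the Barnes function and
\begin{equation}
\gamma^{\epsilon\epsilon'}=\gamma_1^\epsilon-\gamma_2^{\epsilon'}\ ,\qquad
\gamma^\pm=\log\frac{x^\pm-y_+}{x^\pm-y_-}\ ,\qquad0<\pm\,\mathrm{Im}\,\gamma^\pm<\pi\ .
\end{equation}

Let $y_1,\dots,y_{2n}$ be the endpoints of $I$, with $s_a=+1$ for right endpoints and $s_a=-1$ for left ones. The integrand of $\mathrm d\omega$ is a total $y$-derivative, so
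\begin{equation}
2\pi i\,\mathrm d\omega=\sum_as_a\,\mathrm d\ell_1(y_a)\wedge\mathrm d\ell_2(y_a)\ .
\end{equation}
Let $L\subset\mathbb C^{2n}$ be spanned by the vectors $(\delta\ell(y_a))_a$, for all values and all variations $\delta$ of the one-particle labels. Then $\mathrm d\omega=0$ means that $L$ is isotropic for the non-degenerate bilinear form $\mathrm{diag}(s_a)$. This requires $\dim L\leq n$.

On the other hand, $\partial_{x^+}\ell(y_a)$ equals $(y_a-x^+)^{-1}$ plus a term independent of $a$. The functions $(y_a-x^+)^{-1}$ of $x^+$ are linearly independent, so $L$ and $(1,\dots,1)$ together span $\mathbb C^{2n}$. Thus $2n-1\leq n$, which forces $n=1$. The space $L$ is then an isotropic line other than $\mathbb C(1,1)$, so $L=\mathbb C(1,-1)$. This is the stated condition on $\ell$, and it fixes $\nu$ up to a constant.

Conversely, assume the two conditions and parameterise $I$ by $e^s=(y_+-y)/(y-y_-)$. Up to a constant,
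\begin{equation}
\ell=\log\cosh\frac{s-\gamma^-}2-\log\cosh\frac{s-\gamma^+}2\ .
\end{equation}
Indeed, the exponential of this expression has the zero and the pole of $\Theta$, and its limits at $s\to\pm\infty$ are inverse to each other. With $t^\pm=\tanh\frac{s-\gamma^\pm}2$ we have
\begin{equation}
\partial_s\ell=-\frac12\sum_{\epsilon=\pm}\epsilon\,t^\epsilon\ ,\qquad
\mathrm d\ell=\frac12\sum_{\epsilon=\pm}\epsilon\,t^\epsilon\,\mathrm d\gamma^\epsilon\ .
\end{equation}
The subtraction formula for $\tanh$ gives
\begin{equation}
\int_{-\infty}^\infty ds\,\big(1-t_1^\epsilon t_2^{\epsilon'}\big)
=\coth\frac{\gamma^{\epsilon\epsilon'}}2\int_{-\infty}^\infty ds\,\big(t_2^{\epsilon'}-t_1^\epsilon\big)
=2\gamma^{\epsilon\epsilon'}\coth\frac{\gamma^{\epsilon\epsilon'}}2\ .
\end{equation}
In $\partial_s\ell_1\,\mathrm d\ell_2$ we may replace $t_1^\epsilon t_2^{\epsilon'}$ by $t_1^\epsilon t_2^{\epsilon'}-1$, since the constant cancels in the sum over $\epsilon$. The same holds with the two particles exchanged. Recalling that $s$ decreases along $I$, we arrive at
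\begin{equation}\label{omegafinal}
\omega=\frac1{2\pi i}\sum_{\epsilon,\epsilon'}\epsilon\epsilon'\,\frac{\gamma^{\epsilon\epsilon'}}2\coth\frac{\gamma^{\epsilon\epsilon'}}2\ \mathrm d\gamma^{\epsilon\epsilon'}\ .
\end{equation}
The reflection formula of the Barnes function reads
\begin{equation}
\log\frac{G(1-z)}{G(1+z)}=-z\log2\pi+\int_0^z\pi u\cot(\pi u)\,du\ .
\end{equation}
It implies $2\pi i\,(\log\RR)'=\frac\gamma2\coth\frac\gamma2-\log2\pi$. The constant drops out of (\ref{Sigma}) because $\sum\epsilon\epsilon'\gamma^{\epsilon\epsilon'}=0$. Hence $\omega=\mathrm d\log\Sigma$, as claimed. Since $\RR(-\gamma)=1/\RR(\gamma)$, the solution satisfies $\Sigma_{12}\Sigma_{21}=1$.

For massive left particles, the boost alone suffices to select this solution. Fix $m_1,m_2>0$, and suppose that $\widetilde\Sigma R$ is invariant under the normal-ordered version of (\ref{J}), with $\widetilde\Sigma\to1$ as $\min(p_1,p_2)\to0$. Then $\widetilde\Sigma/\Sigma$ is constant along the flow $\dot p_j=E_j$. Since $E_j\geq m_j$, the backward flow reaches $\min(p_1,p_2)=0$ in finite time. There one of the particles has $x^\pm\to\infty$ and $\gamma^\pm\to0$, so $\Sigma\to1$. We conclude that $\widetilde\Sigma=\Sigma$.

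\subsection{Comparison with crossing}

The two endpoints of $I$ are the only remaining input. We take them to be the branch points of the Zhukovsky map $x+\frac1x-\frac{k}{\pi h}\log x$, namely
\begin{equation}
y_+=\xi\ ,\qquad y_-=-\frac1\xi\ ,\qquad\xi=\frac k{2\pi h}+\sqrt{1+\frac{k^2}{4\pi^2h^2}}\ .
\end{equation}
For $k=0$ this is the sea $(-1,1)$ suggested above. The $AdS_3\times S^3\times T^4$ $S$-matrix contains two copies of $R$, so its boost has two copies of the tail and the resulting factor is $\Sigma^2$.

In \cite{FPS1,FPS2} the left-left dressing phase is the sum of an odd part and of a difference of deformed Beisert-Eden-Staudacher and Hern\'andez-L\'opez phases, which is the even part. With the sign of section 4.3 of \cite{FPS2}, the odd phase is $\theta^{\rm odd}=i\sum\epsilon\epsilon'\log\RR(\gamma^{\epsilon\epsilon'})$, and it enters the $S$-matrix as $e^{-2i\theta^{\rm odd}}$. Therefore
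\begin{equation}
\Sigma^2=e^{-2i\theta^{\rm odd}}\ .
\end{equation}

We can also check the sign and the power directly. The recursion $G(1+z)=\Gamma(z)G(z)$ gives $\RR(\gamma-2\pi i)=i\pi\,\RR(\gamma)/\sinh\frac\gamma2$. Under double crossing, $\gamma_1^\pm\to\gamma_1^\pm-2\pi i$, we thus have
\begin{equation}
\Sigma\ \longrightarrow\ \frac{(x_1^+-x_2^-)(x_1^--x_2^+)}{(x_1^+-x_2^+)(x_1^--x_2^-)}\ \Sigma\ .
\end{equation}
The square of this factor is exactly the monodromy which follows from the two crossing equations (11) of \cite{FPS1}.

For $m=k=0$ we have $\gamma_j^\pm=-\theta_j\pm\frac{i\pi}2$, and (\ref{omegafinal}) reduces to
\begin{equation}
\frac{d}{d\theta}\log\Sigma=\frac{i\,\theta}{\pi\sinh\theta}\ ,\qquad\Sigma(0)=1\ .
\end{equation}
The product $\Sigma(\theta)\Sigma(\theta+i\pi)$ has logarithmic derivative $1/\sinh\theta$, and each of its factors tends to $e^{i\pi/4}$ as $\theta\to+\infty$. It follows that
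\begin{equation}
\Sigma(\theta)\,\Sigma(\theta+i\pi)=i\tanh\frac\theta2\ .
\end{equation}
This is the massless crossing equation of \cite{BomST}, and $\Sigma$ is the sine-Gordon factor which solves it there. In both cases crossing is an output of the calculation.

\section{Conclusions}\label{sec:concl}

We have constructed a boost generator for the $AdS_3$ scattering problem on any number of particles, for arbitrary masses and fluxes. Its coproduct (\ref{main}) is coassociative, regular at coincident momenta and a symmetry of the $R$-matrix. To achieve this we enlarged the algebra by higher charges. Section~\ref{sec:nogo} shows that the relations and the form of the coproduct used in \cite{BT,BST} could not both be kept.

The same construction produces boosts for all the integrable braidings of \cite{NTW}, including the missing $q$-deformed one, and an evolution equation for each of their $R$-matrices. After normal ordering, it yields the odd dressing factor. Within the class of orderings we considered, consistency leaves only the two endpoints of the sea free, and we took these from the kinematics.

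Two limitations should be stressed. First, we have not derived the even part of the dressing factor or its rational prefactors. Any further factor $\sigma_{12}=\sigma_{21}^{-1}$ can be accommodated by adding $\frac12\sum_{j<l}X\log\sigma_{jl}$ to $\DD_X$, as noted for two particles in \cite{BST}. This preserves coassociativity, so the fully dressed $R$-matrix is also boost invariant, but $\sigma$ is then an input. Second, our statements concern the bialgebra as realised on tensor products of short representations. We have not constructed an antipode, which would move the poles of the currents across the integration contour.

It would be interesting to know whether a treatment of that contour also accounts for the even phase. Another question is whether (\ref{main}) has an $AdS_5$ analogue which quantises the affine derivation of \cite{BI,BIM}.

\appendix

\section{Two-particle coproducts for arbitrary braiding}\label{app}

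Some of the braidings in \cite{NTW} do not lead to solutions of the Yang-Baxter equation. On two particles we can treat these as well, and list all boost coproducts without an ansatz. Let
\begin{equation}
\Delta\alg Q=\alpha_1c_1^\dagger+\alpha_2c_2^\dagger\ ,\qquad\Delta\alg S=\beta_1c_1+\beta_2c_2\ ,
\end{equation}
where $\alpha_j,\beta_j$ are any smooth functions of $p_1,p_2$ such that $\HH=\alpha_1\beta_1+\alpha_2\beta_2$ is symmetric and non-zero. The operation $op$ exchanges both the momenta and the oscillators. We define
\begin{equation}
\widetilde{\alg Q}=\beta_2c_1^\dagger-\beta_1c_2^\dagger\ ,\qquad\widetilde{\alg S}=\alpha_2c_1-\alpha_1c_2\ .
\end{equation}
The only non-zero anticommutators of these four operators are $\{\Delta\alg Q,\Delta\alg S\}=\{\widetilde{\alg Q},\widetilde{\alg S}\}=\HH$, and the same holds for their $op$ images. Hence a unique $R$ fixes $|\phi\phi\rangle$ and conjugates each of them to its image.

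Since $\widetilde{\alg Q}\,\Delta\alg Q=\HH\,c_1^\dagger c_2^\dagger$ is odd under $op$, we get $R|\psi\psi\rangle=-|\psi\psi\rangle$. The states $|\phi\phi\rangle$ and $|\psi\psi\rangle$ generate the whole space under $\Delta\alg Q$ and $\Delta\alg S$. So $R$ is the only intertwiner with these two entries, which are the ones chosen in \cite{NTW}.

We look for all even operators $\Delta\alg J=X+\text{matrix}$ whose commutator multiplies both supercharges by the same function. The Jacobi identity forces this function to be $X\HH/2\HH$. Consider
\begin{equation}
g=\frac1{\sqrt\HH}\begin{pmatrix}\alpha_1&\beta_2\\ \alpha_2&-\beta_1\end{pmatrix},\qquad
g^{-1}=\frac1{\sqrt\HH}\begin{pmatrix}\beta_1&\beta_2\\ \alpha_2&-\alpha_1\end{pmatrix}.
\end{equation}
The columns of $g$ and the rows of $g^{-1}$ are the coefficients of our four operators divided by $\sqrt\HH$. These normalised operators therefore commute with $\alg J_0=X-\sum_{j,l}[(Xg)g^{-1}]_{jl}\,c_j^\dagger c_l$, and $\alg J_0$ is one solution.

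Any other solution differs from it by an even matrix commuting with $\Delta\alg Q$ and $\Delta\alg S$. Such a matrix is a combination of $1$ and $\widetilde{\alg Q}\widetilde{\alg S}$. With $w_{jl}=\alpha_jX\beta_l-\beta_lX\alpha_j$, the general solution is
\begin{equation}\label{general}
\Delta\alg J=X+\frac{w_{12}\,c_1^\dagger c_2+w_{21}\,c_2^\dagger c_1}{\HH}
+\frac{w_{11}-w_{22}}{2\HH}\big(c_1^\dagger c_1-c_2^\dagger c_2\big)
+\Upsilon\,\widetilde{\alg Q}\widetilde{\alg S}+\Omega\ ,
\end{equation}
where $\Upsilon$ and $\Omega$ are arbitrary functions.

\emph{The operator (\ref{general}) quasi-cocommutes with $R$ if and only if $X$, $\Upsilon$ and $\Omega$ are invariant under $p_1\leftrightarrow p_2$.} Indeed, comparing derivative terms forces $X=X^{op}$. In that case $R\alg J_0R^{-1}-\alg J_0^{op}$ commutes with all the oscillators and annihilates $|\phi\phi\rangle$, so it vanishes. What remains is $(\Upsilon-\Upsilon^{op})(\widetilde{\alg Q}\widetilde{\alg S})^{op}+\Omega-\Omega^{op}=0$, and the two operators involved are linearly independent.

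In the braided families the algebra fixes only $X(p_1+p_2)$. The remaining freedom in $X$ and the function $\Upsilon$ are the two ambiguities of \cite{NTW}, and apart from the scalar $\Omega$ there are no others. In the unbraided families, every symmetric choice of $\Delta\sin p$ gives a symmetric $X$ at generic momenta. Two-particle invariance therefore cannot select among these choices.

\begin{thebibliography}{99}
\bibitem{Review} N.~Beisert et al., arXiv:1012.3982.
\bibitem{BSZ} A.~Babichenko, B.~Stefa\'nski and K.~Zarembo, arXiv:0912.1723.
\bibitem{BOS} R.~Borsato, O.~Ohlsson Sax and A.~Sfondrini, arXiv:1211.5119.
\bibitem{LOSS} T.~Lloyd, O.~Ohlsson Sax, A.~Sfondrini and B.~Stefa\'nski, arXiv:1410.0866.
\bibitem{Hoare} B.~Hoare, arXiv:1411.1266.
\bibitem{BOSST} R.~Borsato, O.~Ohlsson Sax, A.~Sfondrini, B.~Stefa\'nski and A.~Torrielli, arXiv:1306.2512.
\bibitem{BomST} D.~Bombardelli, B.~Stefa\'nski and A.~Torrielli, arXiv:1807.07775.
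\bibitem{FS} S.~Frolov and A.~Sfondrini, arXiv:2112.08896.
\bibitem{ORS} O.~Ohlsson Sax, D.~Riabchenko and B.~Stefa\'nski, arXiv:2312.09288.
\bibitem{FPS1} S.~Frolov, D.~Polvara and A.~Sfondrini, arXiv:2402.11732.
\bibitem{FPS2} S.~Frolov, D.~Polvara and A.~Sfondrini, arXiv:2501.05995.
\bibitem{GH} C.~G\'omez and R.~Hern\'andez, arXiv:hep-th/0701200.
\bibitem{Young} C.~A.~S.~Young, arXiv:0704.2069.
\bibitem{BT} R.~Borsato and A.~Torrielli, arXiv:1706.10265.
\bibitem{BST} R.~Borsato, J.~Str\"omwall and A.~Torrielli, arXiv:1711.02446.
\bibitem{BI} N.~Beisert and E.~Im, arXiv:2401.10327.
\bibitem{BIM} N.~Beisert, E.~Im and H.~Malcha, arXiv:2610.07170.
\bibitem{ST} J.~Str\"omwall and A.~Torrielli, arXiv:1606.02217.
\bibitem{FT1} A.~Fontanella and A.~Torrielli, arXiv:1608.01631.
\bibitem{FT2} A.~Fontanella and A.~Torrielli, arXiv:1903.10759.
\bibitem{NTW} J.~M.~Nieto Garc\'ia, A.~Torrielli and L.~Wyss, arXiv:2004.02531.
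\bibitem{NTW2} J.~M.~Nieto Garc\'ia, A.~Torrielli and L.~Wyss, arXiv:2009.11171.
\bibitem{FF} M.~de Leeuw, C.~Paletta, A.~Pribytok, A.~L.~Retore and A.~Torrielli, arXiv:2011.08217.
\bibitem{TM} S.~Takenaka, Japan.\ J.\ Math.\ {\bf 2} (1925) 129; F.~Malmquist, Proceedings of the Sixth Scandinavian Congress of Mathematicians (Copenhagen, 1925).
\bibitem{Kato} T.~Kato, J.\ Phys.\ Soc.\ Japan {\bf 5} (1950) 435.
\bibitem{Reg} V.~Regelskis, arXiv:1503.03799.
\bibitem{Twists} A.~Torrielli, arXiv:2203.15367.
\bibitem{GV} N.~Gromov and P.~Vieira, arXiv:hep-th/0703266.
\end{thebibliography}

\end{document}
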